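\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\widetilde\varphi}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp Rates towards Semi-Relativistic Hartree Dynamics]{Sharp Rates of Convergence towards Semi-Relativistic Hartree Dynamics in and below the Energy Space}
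\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ semi-relativistic Bosons with Newtonian interaction in the mean-field scaling, starting from a factorized state $\ph^{\otimes N}$. We prove that the marginal densities converge to the Hartree dynamics at the rate $N^{-1}$ whenever $\ph\in H^s$ with $s>1/3$, and so for all data of finite energy. For $1/4<s\le1/3$ we obtain the rate $N^{-\beta}$ for every $\beta<6s-1$. Lower bounds show that the exponent $\min\{1,6s-1\}$ cannot be increased. The results hold for every coupling constant, as long as the Hartree solution exists. The interaction need not be regularized, even in the super-critical regime, where any self-adjoint extension of the Hamiltonian may be used.
\end{abstract}

\maketitle

\section{Introduction}

A Boson star with $N$ particles is modeled, in the mean-field scaling, by the Hamiltonian
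\begin{equation}\label{HN}
H_N^\alpha=\sum_{j=1}^N S_j+\frac1N\sum_{i<j}V_\alpha(x_i-x_j),\qquad S=(1-\Delta)^{1/2},\qquad V_\alpha(x)=-\frac{\lambda}{|x|+\alpha},
\end{equation}
on the space $L^2(\bR^{3N})_s$ of symmetric functions. Here $\lambda\in\bR$, and $\alpha\in[0,1]$ is an optional cutoff. For $\alpha>0$ this operator is self-adjoint on $H^1(\bR^{3N})_s$. For $\alpha=0$ it is symmetric on that domain and commutes with complex conjugation, so it has self-adjoint extensions. We let $H_N^0$ be \emph{any} of them. By Lieb and Yau \cite{LY}, there is a critical constant $\lambda^H_{crit}$ such that, for large $N$, the operator without cutoff is bounded below if $\lambda<\lambda^H_{crit}$ and unbounded below if $\lambda>\lambda^H_{crit}$. In the first case the usual choice is the Friedrichs extension.

For $\|\ph\|_2=1$, let $\psi_{N,t}=e^{-itH_N^\alpha}\ph^{\otimes N}$, and let $\gamma_{N,t}^{(k)}=\Tr_{k+1,\dots,N}|\psi_{N,t}\ra\la\psi_{N,t}|$ be its $k$-particle marginal density. We compare it with the solution of the semi-relativistic Hartree equation
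\begin{equation}\label{Hartree}
i\partial_t\ph_t=S\ph_t+(V_0*|\ph_t|^2)\ph_t,\qquad\ph_0=\ph.
\end{equation}
Lenzmann \cite{L} proved that \eqref{Hartree} is locally well-posed in $H^s$ for $s\ge1/2$, and globally so if $\lambda<\lambda^H_{crit}$. The energy space is $H^{1/2}$. In the super-critical regime solutions can blow up \cite{FL}. Herr and Lenzmann \cite{HL} lowered the threshold for local well-posedness to $s>1/4$, and showed that the flow map is not $C^3$ for $s<1/4$. By an \emph{$H^s$-solution} on $[0,T]$ we mean a solution in $C([0,T];H^s)$ whose nonlinear term lies in $L^1([0,T];H^s)$. The latter condition is automatic for $s\ge1/2$ \cite{L}. For $s>1/4$ such solutions exist locally, are unique, and are limits of smooth solutions (see Section \ref{sec:dyn}), so they agree with those of \cite{HL}.

Equation \eqref{Hartree} was derived from the many-body dynamics by Elgart and Schlein \cite{ES} for $\lambda<4/\pi$, and Knowles and Pickl \cite{KP} obtained the rate $N^{-1/2}$. Michelangeli and Schlein \cite{MS} treated the super-critical regime, with a cutoff and $\ph\in H^2$. The work closest to ours is that of Lee \cite{Lee}, who proved the rate $N^{-1}$ for $k=1$ and $\ph\in H^1$, with $0<\alpha\le N^{-4}$ when $\lambda\ge\lambda^H_{crit}$. Hott \cite{Ho} reached the Sobolev exponent $2/3$ with the slower rate $N^{-1/2}$, again with a cutoff in the attractive case. To our knowledge, no rate was known for general data of finite energy. For bounded integrable interactions, an $N^{-1/2}$ bound that is uniform in time is given in \cite{BDFGL}. For the rate $N^{-1}$ in the non-relativistic problem, see \cite{CLS,CLL}.

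In this paper we find the optimal exponent of convergence in the whole range $s>1/4$. Our first result is the upper bound.

\begin{thm}\label{thm:upper}
Let $\lambda\in\bR$ and $s>1/4$, and let $0<\beta\le1$ satisfy $\beta<6s-1$. Let $\ph_t$ be an $H^s$-solution of \eqref{Hartree} on $[0,T]$ with $\|\ph\|_2=1$, and put $\kappa=\sup_{0\le t\le T}\|\ph_t\|_{H^s}$. There is a constant $C$, depending only on $\lambda,s,\beta,T,\kappa$, such that
\begin{equation}\label{main}
\Tr\Big|\gamma_{N,t}^{(k)}-|\ph_t\ra\la\ph_t|^{\otimes k}\Big|\le Ck\,(N^{-1}+\alpha)^\beta
\end{equation}
for all $1\le k\le N$, $0\le\alpha\le1$ and $0\le t\le T$. In particular, \eqref{main} holds with $\beta=1$ if $s>1/3$.
\end{thm}

\begin{rem}
For $\ph\in H^{1/2}$ and $0\le\alpha\le N^{-1}$, the error is therefore $O(N^{-1})$ at every time before blowup, and at every time if $\lambda<\lambda^H_{crit}$. This contains both main theorems of \cite{Lee}. Negative times follow by complex conjugation.
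\end{rem}

Our second result shows that the exponent is sharp. Let $E_N^\alpha(\ph,t)$ denote the left side of \eqref{main} for $k=1$.

\begin{thm}\label{thm:lower}
Let $\lambda\ne0$.
\begin{enumerate}
\item[(i)] For every solution as in Theorem \ref{thm:upper} with $T>0$, and every sequence $\alpha_N\to0$,
\[\liminf_{N\to\infty}\ N\sup_{0\le t\le T}E_N^{\alpha_N}(\ph,t)>0.\]
\item[(ii)] Let $1/4<s<1/3$, $T>0$ and $0\le\alpha_N\le N^{-1}$. Let $\mathcal O\subset H^s$ be the set of normalized data having an $H^s$-solution on $[0,T]$. For all $\ph$ in a dense $G_\delta$ subset of $\mathcal O$,
\[\limsup_{N\to\infty}N^\beta E_N^{\alpha_N}(\ph,T)=\infty\qquad\text{for every }\beta>6s-1.\]
\item[(iii)] The conclusion of Theorem \ref{thm:upper} is false for $s=1/3$ and $\beta=1$.
\end{enumerate}
\end{thm}

\begin{rem}
Within the range $s>1/4$, the bound $C(N^{-1}+\alpha)$ thus holds if and only if $s>1/3$. The counterexample in (iii) uses a cutoff $\alpha\gg N^{-1}$. For $\alpha=0$ and $s=1/3$ we prove the rate $N^{-1+\eps}$ for every $\eps>0$, and we do not decide whether $\eps$ can be removed. The borderline $\beta=6s-1$ for $s<1/3$ is also left open.
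\end{rem}

The usual estimates on the fluctuations around $\ph_t$ involve the norm
\[\|f\|_Y:=\sup_{z\in\bR^3}\big\||\cdot-z|^{-1}f\big\|_2\]
of the condensate, which may be infinite for $f\in H^{1/2}$. We expand instead around the solution $u_t$ whose initial datum is cut off at frequency $N^2$. The cubic part of the fluctuation generator and the discarded part of the datum then have the same size, essentially $\delta=N^{1/2-2s}$. Both change the parity of the number of excitations. We treat the discarded part by linear response and determine the odd part of the fluctuation vector up to an error $\delta^3+N^{-1/2}$. This gives the rate $N^{1-6s}+N^{-1}$. The required regularity of the pair excitations comes from a two-body dispersive estimate. Only sectors with few excitations enter the argument. There the interaction is a small perturbation of the kinetic energy, so the choice of extension is irrelevant. For Theorem \ref{thm:lower}(ii), we show that the cubic response of the Hartree flow to a wave packet of frequency $\nu$ is at least of order $\nu^{1/2}$, while that of the many-body flow is $O(N)$.

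Several tools are borrowed. The excitation map is from \cite{LNSS,LNS}, and we arrange the generator as in \cite{BPPS}. Truncating the number of excitations goes back to \cite{RS}, the use of parity to \cite{RS,Lee}, and pair excitation kernels in this context to \cite{GMM}. Dispersive estimates were applied to mean-field limits in \cite{FKS,CLL,Ho}, and regularized data in \cite{Ro}. Our one-body dispersive estimate is a relative of the improved Strichartz estimates of \cite{KT}, and our wave packets are modeled on those in \cite{HL}.

Section \ref{sec:reg} reduces Theorem \ref{thm:upper} to Proposition \ref{prop:main}. Section \ref{sec:fock} sets up the Fock space, and Section \ref{sec:main} deduces the proposition from two lemmas. The supporting estimates are proved in Sections \ref{sec:comp}--\ref{sec:bog}, and Theorem \ref{thm:lower} in Section \ref{sec:opt}.

\begin{rem}
We assume $1/4<s<1/2$ from now on, since a larger $s$ may be replaced by $2/5$. We fix $\eps>0$, sufficiently small in terms of $s$ and $\beta$. The relation $a\ls b$ means $a\le Cb$ with $C$ independent of $N$, $\alpha$, $k$ and the extension. The relation $a\prec b$ means $a\ls N^{c\eps}b$ with a numerical constant $c$. Mixed norms such as $L^2Y$ refer to $t\in[0,T]$. We identify Hilbert--Schmidt operators with their kernels and often omit the time variable. Scalar products are antilinear in the first argument.
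\end{rem}

\section{Regularization of the Initial Data}\label{sec:reg}

Let $P_\mu$, $\mu=1,2,4,\dots$, be smooth Littlewood--Paley projections with $\sum_\mu P_\mu=1$. For functions of $(t,x)$ define
\[\|f\|_{X^r}=\|f_0\|_{H^r}+\int_0^T\|(i\partial_t-S)f_t\|_{H^r}\,dt.\]
This norm dominates $\sup_t\|f_t\|_{H^r}$, and $\|f\|_{X^b}\le\|f\|_{X^0}^{1-b/r}\|f\|_{X^r}^{b/r}$ for $0<b<r$. For kernels $\zeta_t(x,y)$ we use the same notation, with $S_x+S_y$ in place of $S$ and $H^r_xL^2_y$ in place of $H^r$. On kernels $P_\mu$ acts in $x$, and we put $\zeta^\sharp(x)=\|\zeta(x,\cdot)\|_2$. The next lemma is proved in Section \ref{sec:dyn}.

\begin{lem}\label{lem:disp}
For every $\rho>1/2$,
\[\|f\|_{L^2Y}\ls\|f\|_{X^\rho},\qquad\|\zeta^\sharp\|_{L^2Y}+\big\||x-y|^{-1}\zeta\big\|_{L^2L^2}\ls\|\zeta\|_{X^\rho}.\]
\end{lem}

Set $\cT_v(f_1,f_2,f_3)=(v*(\bar f_1f_2))f_3$ and
\[B[f,g]=\sum_{\mu,\nu}\min\big\{\|P_\mu f\|_Y\|P_\nu g\|_2,\ \|P_\mu f\|_2\|P_\nu g\|_Y\big\}.\]
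Since $\min(\mu,\nu)^\rho\le(\mu\nu)^{\rho/2}$, Lemma \ref{lem:disp} gives
\begin{equation}\label{Bbound}
\|B[f,g]\|_{L^2_t}\ls\|f\|_{X^b}\|g\|_{X^b}\qquad(b>1/4).
\end{equation}
Suppose that $|v(x)|\le|\lambda|/|x|$. By the Schwarz inequality,
\begin{equation}\label{bil}
\|v*(\bar fg)\|_\infty+\|v(x-y)f(x)g(y)\|_2\ls\min\{\|f\|_Y\|g\|_2,\ B[f,g]\}.
\end{equation}
Consequently, for every permutation $(i,j,l)$ of $(1,2,3)$,
\begin{equation}\label{tri}
\|\cT_v(f_1,f_2,f_3)\|_2\ls\min\{\|f_i\|_Y\|f_j\|_2,\ B[f_i,f_j]\}\,\|f_l\|_2.
\end{equation}
Here one uses the first term of \eqref{bil} if $l=3$, and the second, as a Hilbert--Schmidt norm, otherwise.

By the \emph{$v$-equation} we mean \eqref{Hartree} with $v$ in place of $V_0$. The following proposition is also proved in Section \ref{sec:dyn}.

\begin{prop}\label{prop:stab}
Let $\ph_t,s,\beta$ be as in Theorem \ref{thm:upper}, let $R>0$, and let $v=(1-\tau)V_\alpha$ with $\tau\ge0$. Suppose that $\|u_0\|_{H^s}\le R$ and that $\|u_0-\ph\|_2+\tau+\alpha$ is sufficiently small. Then the $v$-equation has an $H^s$-solution $u_t$ on $[0,T]$ with datum $u_0$, and
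\[\|u\|_{X^r}\le C_r\|u_0\|_{H^r}\quad(r\ge s),\qquad\|u-\ph\|_{X^0}\le C\big(\|u_0-\ph\|_2+(\tau+\alpha)^\beta\big).\]
Two such solutions with the same $v$ satisfy $\|u-u'\|_{X^0}\le C\|u_0-u_0'\|_2$. The smallness threshold and the constants depend only on $\lambda,s,\beta,T,\kappa,R$, and $C_r$ also on $r$.
\end{prop}

Since \eqref{main} is trivial otherwise, we may assume that $N^{-1}+\alpha$ is small. Put
\[v=(1-N^{-1})V_\alpha,\]
let $\tph_t$ solve the $v$-equation with datum $\ph$, and let $\tp=|\tph_t\ra\la\tph_t|$. The trace norm of $\tp^{\otimes k}-|\ph_t\ra\la\ph_t|^{\otimes k}$ is at most $2k\|\tph_t-\ph_t\|_2$. By Proposition \ref{prop:stab}, Theorem \ref{thm:upper} therefore reduces to the following statement.

\begin{prop}\label{prop:main}
If $N^{-1}+\alpha$ is sufficiently small, then $\Tr|\gamma_{N,t}^{(k)}-\tp^{\otimes k}|\ls kN^{-\beta}$ on $[0,T]$.
\end{prop}

We now fix the reference solution. Let
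\[\delta=N^{1/2-2s},\qquad\rho=\tfrac12+\eps.\]
Then $\delta\ge N^{-1/2}$. As $\eps$ is small, quantities that are $\prec\delta$ tend to zero, and
\begin{equation}\label{exponent}
N^{-1/2}+N^{c\eps}\delta^3\ls N^{1/2-\beta}.
\end{equation}
Let $u_0$ be the $L^2$-normalization of $\mathbf 1(|\nabla|\le N^2)\ph$, so that $\|\ph-u_0\|_2\ls N^{-2s}$. Let $u_t$ solve the $v$-equation with this datum. By Proposition \ref{prop:stab}, $u_t$ lies in every Sobolev space, and
\begin{equation}\label{ureg}
\|u\|_{X^r}\le C_r(1+N^{2(r-s)})\qquad(r\ge0).
\end{equation}
Put $B=1+B[u,u]$, $A=B+\|u\|_Y$ and $\eta=\tph-u$. Lemma \ref{lem:disp}, \eqref{Bbound} and Proposition \ref{prop:stab} give
\begin{equation}\label{sizes}
\|B\|_{L^2_t}\ls1,\qquad\|A\|_{L^2_t}\prec\sqrt N\delta,\qquad\|\eta\|_{X^0}\ls\frac{\delta}{\sqrt N},\qquad\|B[\eta,\eta]\|_{L^2_t}\prec\delta^2.
\end{equation}
The last bound uses $\|\eta\|_{X^b}\ls N^{2(b-s)}$ with $b=1/4+\eps$, which follows by interpolation.

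\section{Fock Space Representation}\label{sec:fock}

Let $\F$ be the Bosonic Fock space over $L^2(\bR^3)$, with vacuum $\Omega$, creation and annihilation operators $a_x^*,a_x$, number operator $\N$, and second quantization $d\Gamma$. Put $p=|u_t\ra\la u_t|$ and $q=1-p$. Let $\F_t\subset\F$ be the Fock space over $\{u_t\}^\perp$, and $\Pi$ the projection onto it. Each $\psi\in L^2(\bR^{3N})_s$ has a unique expansion
\[\psi=\sum_{n=0}^N\frac{a^*(u_t)^{N-n}}{\sqrt{(N-n)!}}\Psi^{(n)}\]
with $\Psi^{(n)}$ in the $n$-particle sector of $\F_t$. The map $U_t\psi=\bigoplus_n\Psi^{(n)}$ is unitary onto $\mathbf 1(\N\le N)\F_t$. For $f,g\perp u_t$, conjugation by $U_t$ acts as follows \cite{LNSS,LNS}:
\begin{equation}\label{rules}
a^*(f)a(g)\mapsto a^*(f)a(g),\qquad a^*(u)a(f)\mapsto\sqrt{N-\N}\,a(f),\qquad a^*(u)a(u)\mapsto N-\N.
\end{equation}

Let $m=v*|u|^2$, $h=S+m$ and $w(x,y)=v(x-y)-m(x)-m(y)+\la u,mu\ra$. On $H^1$ we have
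\[H_N^\alpha=\sum_jh_j+\frac1{N-1}\sum_{i<j}w(x_i,x_j)-\frac N2\la u,mu\ra,\qquad\int w(x,y)|u(y)|^2dy=0.\]
Since $i\partial_tu=hu$, the maps $U_t$ intertwine the propagators of $\sum_jh_j$ and $d\Gamma(h)$. Let $\Psi_t$ be $U_t\psi_{N,t}$ multiplied by the phase that removes the scalar term above. Applying \eqref{rules} to the interaction $w$, we obtain
\begin{equation}\label{fluct}
i\partial_t\Psi_t=\cL\Psi_t,\qquad\cL=\cL_2+\cL_3+\cL_4,
\end{equation}
where
\begin{align*}
\cL_2&=d\Gamma(h)+\frac{N-\N}{N-1}d\Gamma(K_1)+\Big(\cP\frac{\sqrt{(N-\N)(N-\N-1)}}{N-1}+\text{h.c.}\Big),\\
\cL_3&=\cC\frac{\sqrt{N-\N}}{N-1}+\text{h.c.},\qquad
\cL_4=\frac1{2(N-1)}\Pi\iint w(x,y)a_x^*a_y^*a_ya_x\,dxdy\ \Pi,\\
\cP&=\frac12\iint K_2(x,y)a_x^*a_y^*\,dxdy,\qquad\cC=\Pi\iint w(x,y)u(y)a_x^*a_y^*a_x\,dxdy\ \Pi,\\
K_1&=q\big[u(x)v(x-y)\bar u(y)\big]q,\qquad K_2=(q\otimes q)\big[v(x-y)u(x)u(y)\big].
\end{align*}
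Equation \eqref{fluct} holds in $H^{-1}(\bR^{3n})$ in each sector, for every extension and every initial vector in $L^2$. Indeed, the domain of $H_N^\alpha$ contains $H^1$, so the Schr\"odinger equation holds in $H^{-1}$ with the expression \eqref{HN}. Since $u_t$ is smooth, the algebraic identity leading to \eqref{fluct} extends by continuity from $H^1$ to an identity between bounded maps $L^2\to H^{-1}$.

By \eqref{bil}, $\|m\|_\infty+\|K_1\|_2+\|K_2\|_2\ls B$, and so $|w|\ls|x-y|^{-1}+B$. The Schwarz inequality in each sector gives, for $Z\in\F_t$,
\begin{align}
\|\cP Z\|+\|\cP^*Z\|&\ls\|K_2\|_2\|(\N+1)Z\|,\label{P}\\
\|\cC Z\|^2&\ls\iint|w(x,y)u(y)|^2\|(\N+1)a_xZ\|^2dxdy,\label{C}\\
\|\cL_4Z\|^2&\ls N^{-2}\iint|w(x,y)|^2\|(\N+1)a_xa_yZ\|^2dxdy.\label{L4}
\end{align}
From \eqref{C} and its adjoint in each sector,
\begin{equation}\label{L3}
\|\cL_3Z\|\ls N^{-1/2}A\,\|(\N+1)^{3/2}Z\|.
\end{equation}

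Let $M=\lfloor N^\eps\rfloor$, and let $\cL_{\rm d}$ be the part of $\cL$ that commutes with $\N$. For fixed $N$, the operator $\cL-\cL_{\rm d}$ is bounded and symmetric. The next lemma justifies all our energy estimates, including those for $\alpha=0$.

\begin{lem}\label{lem:energy}
Let $n\le M$. Suppose that $Z_t$ is continuous in $L^2$, lies in the $n$-particle sector of $\F_t$, and solves $i\partial_tZ=\cL_{\rm d}Z+F$ in $H^{-1}$ with $F\in L^1L^2$. Then $\|Z\|^2$ is absolutely continuous, with derivative $2\im\la Z,F\ra$.
\end{lem}

\begin{proof}
By Hardy's inequality, the interaction in
\[H'=\sum_{j\le n}S_j+\frac1{N-1}\sum_{i<j\le n}v(x_i-x_j)\]
has relative bound at most $|\lambda|n^2/N<1$. Thus $H'$ is self-adjoint on $H^1$. Since $\|p_iv(x_i-x_j)\|\ls\|u\|_Y$, we have $\cL_{\rm d}Z=H'Z+D_tZ$ with $D_t$ bounded uniformly in $t$. The number $\la Z,D_tZ\ra$ is real for $Z\in\F_t\cap H^1$, and hence for all $Z$ in this sector of $\F_t$. Finally, $H^{-1}$ is the dual of the domain of $H'$, so $i\partial_t(e^{itH'}Z)=e^{itH'}(D_tZ+F)\in L^1L^2$. The claim follows.
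\end{proof}

\section{Proof of the Upper Bound}\label{sec:main}

We use two lemmas, both proved in Section \ref{sec:comp}.

\begin{lem}\label{lem:mom}
For every $j\ge0$ there are $j'$ and $C_j$ such that, for all $\psi\in L^2(\bR^{3N})_s$ and $t\in[0,T]$,
\[\|(\N+1)^jU_te^{-itH_N^\alpha}\psi\|\le C_j\|(\N+1)^{j'}U_0\psi\|.\]
Moreover, $\|(\N+1)^j\Psi_t\|\le C_j$.
\end{lem}

Let $\xi=q\tp u$. By \eqref{sizes}, $\sqrt N\|\xi\|_2\ls\delta$. Superscripts e and o denote the parts of a vector with an even and an odd number of particles.

\begin{lem}\label{lem:approx}
There are normalized even vectors $\Phi_t\in\F_t$, with $\|(\N+1)^j\Phi_t\|\le C_j$ for all $j$, such that
\[\|\Psi_t^{\rm e}-\Phi_t\|\prec\delta^2,\qquad\|\Psi_t^{\rm o}-\Xi_t\|\ls N^{1/2-\beta},\qquad\text{where }\ \Xi_t=\sqrt N\big(a^*(\xi)-a(\xi)\big)\Phi_t.\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $\gamma=\gamma_{N,t}^{(1)}$ and $\psi=\psi_{N,t}$. For a unit vector $f\perp u$, \eqref{rules} and Lemma \ref{lem:mom} give
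\[\sqrt N\la f,\gamma u\ra=\la\Psi,\sqrt{1-\N/N}\,a(f)\Psi\ra=\la a^*(f)\Psi^{\rm e},\Psi^{\rm o}\ra+\la\Psi^{\rm o},a(f)\Psi^{\rm e}\ra+O(N^{-1}).\]
Replacing $\Psi^{\rm o}$ by $\Xi$ costs $O(N^{1/2-\beta})$. Since $\|(\N+1)^{1/2}\Xi\|\ls\delta$, replacing $\Psi^{\rm e}$ by $\Phi$ afterwards costs an amount $\prec\delta^3$. What remains is
\[\la\Phi,a(f)\Xi\ra+\la\Xi,a(f)\Phi\ra=\sqrt N\la\Phi,[a(f),a^*(\xi)-a(\xi)]\Phi\ra=\sqrt N\la f,\tp u\ra.\]
By \eqref{exponent} we conclude that
\begin{equation}\label{offdiag}
\|q(\gamma-\tp)u\|_2\ls N^{-\beta}.
\end{equation}
The diagonal blocks of $\gamma-\tp$ with respect to $p,q$ are controlled by $\Tr q\gamma=\la\Psi,\N\Psi\ra/N\ls N^{-1}$ and $\Tr q\tp\le\|\eta\|_2^2\ls N^{-1}$. This proves the case $k=1$.

For general $k$, put $\tq=1-\tp$. Lemma \ref{lem:mom} gives $\|q_1\psi\|\ls N^{-1/2}$ and $\|q_1q_2\psi\|\ls N^{-1}$. The same bounds hold for $\tq$, because $\|\tq-q\|\ls N^{-1/2}$. With $Q=1-\tp^{\otimes k}$, the block decomposition gives
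\[\Tr|\gamma^{(k)}-\tp^{\otimes k}|\le2\Tr Q\gamma^{(k)}+2\|Q\gamma^{(k)}\tph^{\otimes k}\|,\]
and $\Tr Q\gamma^{(k)}\le k\|\tq_1\psi\|^2\ls k/N$. Write $Q=\sum_jQ_j+Q'$ with $Q_j=\tq_j\prod_{i\ne j}\tp_i$. The projection $Q'$ is at most $\sum_{i<j}\tq_i\tq_j$, so it contributes at most $k\|\tq_1\tq_2\psi\|\ls k/N$. Finally,
\[\|Q_1\gamma^{(k)}\tph^{\otimes k}\|\le\|\tq\gamma\tph\|_2+\|\tq_1(1-\tp_2\cdots\tp_k)\psi\|\ls N^{-\beta}+\sqrt k/N.\]
The $Q_j$ are mutually orthogonal, so their sum contributes $O(kN^{-\beta})$.
\end{proof}

\section{Comparison of Dynamics}\label{sec:comp}

Write $\ph=\cos\theta\,u_0+\sin\theta\,g$, with a unit vector $g\perp u_0$ and $0\le\theta\ls\delta/\sqrt N$. Then
\begin{equation}\label{initial}
\Psi_0^{(n)}=\binom Nn^{1/2}(\cos\theta)^{N-n}(\sin\theta)^ng^{\otimes n},\qquad\xi_0=\cos\theta\sin\theta\,g.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
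Let $Z_t$ be the solution of \eqref{fluct} associated with $e^{-itH_N^\alpha}\psi$, and put $\N_M=1+\min(\N,M)$. The operator $\N_M^l-(M+1)^l$ vanishes on the sectors $n\ge M$, and $\|Z_t\|$ is constant. Lemma \ref{lem:energy} therefore gives
\[\frac d{dt}\la Z,\N_M^lZ\ra=\la Z,i[\cL-\cL_{\rm d},\N_M^l]Z\ra.\]
Only transitions between a sector $n<M$ and the sectors $n+1,n+2$ contribute. Across them the weight changes by at most $C_l(n+1)^{l-1}$. By \eqref{P} and \eqref{L3},
\[\Big|\frac d{dt}\la Z,\N_M^lZ\ra\Big|\le C_l\big(B+(M/N)^{1/2}A\big)\la Z,\N_M^lZ\ra.\]
The coefficient is bounded in $L^1_t$ by \eqref{sizes}. Hence $\la Z_t,\N_M^lZ_t\ra\le C_l\la Z_0,(\N+1)^lZ_0\ra$ for every $l$. Since $\N+1\le\N_M^{2/\eps}$ when $\N\le N$, the first claim follows. By \eqref{initial}, $\N$ has a binomial distribution with bounded mean in the state $\Psi_0$. This gives the second claim.
\end{proof}

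To define $\Phi_t$, we smooth the kernels on a very short scale. Let $K_1',K_2',\cP'$ be defined like $K_1,K_2,\cP$, with the same $u$ but with $v'=(1-N^{-1})V_{\alpha+N^{-10}}$ in place of $v$. We have $\|v-v'\|_2\ls N^{-5}$ and $\|u\|_\infty\ls\|u\|_{H^2}\ls N^4$, so
\begin{equation}\label{moll}
\|K_1-K_1'\|_2+\|K_2-K_2'\|_2\ls N^{-1}.
\end{equation}
Let $h'=h+K_1'$ and $\bH=d\Gamma(h')+\cP'+\cP'^*$. The following lemma is proved in Section \ref{sec:bog}.

\begin{lem}\label{lem:bog}
The equation $i\partial_t\Phi=\bH\Phi$, $\Phi_0=\Omega$, has a normalized even solution $\Phi_t\in\F_t$ with $\|(\N+1)^j\Phi_t\|\le C_j$ for all $j$. With $\Xi$ defined as in Lemma \ref{lem:approx},
\[\|\cL_4\Phi\|_{L^1\F}\prec\delta^2,\qquad\|\cL_4\Xi\|_{L^1\F}\prec\delta^3,\qquad\|\cC\Phi\|_{L^1\F}+\|\cC^*\Phi\|_{L^1\F}\ls1+N^{1/2+8\eps}\delta^3.\]
\end{lem}

We also need to know that $\xi$ nearly solves the linearized Hartree equation.

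\begin{lem}\label{lem:xi}
The function $e=i\partial_t\xi-h'\xi-K_2'\bar\xi$ satisfies $\sqrt N\|e\|_{L^1L^2}\prec\delta^3$.
\end{lem}

\begin{proof}
Let $W=v*(|\tph|^2-|u|^2)$. From $i\partial_tq=[h,q]$ and $i\partial_t\tp=[h+W,\tp]$ we get
\[i\partial_t\xi=h\xi+qWu+q[W,\tp-p]u.\]
By \eqref{bil}, the last term has norm $\ls(A\|\eta\|_2+B[\eta,\eta])\|\eta\|_2$. Next,
\[|\tph|^2-|u|^2=2\re(\bar u\xi)+\big(|q\tph|^2-\|q\tph\|_2^2|u|^2\big).\]
The first summand contributes $K_1\xi+K_2\bar\xi$ to $qWu$. The second has $L^1$ norm at most $2\|\eta\|_2^2$, so it contributes $O(A\|\eta\|_2^2)$ by Minkowski's inequality. Now apply \eqref{sizes} and \eqref{moll}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Take $\Phi$ from Lemma \ref{lem:bog}. The commutation relations give
\[(i\partial_t-\bH)\Xi=\sqrt N(a^*(e)+a(e))\Phi.\]
The product rule is valid here in each sector, since all factors are absolutely continuous in $L^2$ after conjugation by the free evolution.

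Let $\chi=\mathbf 1(\N\le M)$ and $R=\chi(\Psi-\Phi-\Xi)$. All moments of $\N$ are bounded in the three vectors $\Psi,\Phi,\Xi$. Their components with $\N>M$ are therefore smaller than any power of $N^{-1}$. By \eqref{P} and \eqref{L3}, the same holds for $\chi\cL(1-\chi)(\Psi-\Phi-\Xi)$ in $L^1\F$. Up to this negligible term,
\begin{align*}
i\partial_tR^{\rm e}&=\chi\big[(\cL_2+\cL_4)R^{\rm e}+\cL_3(R^{\rm o}+\Xi)+(\cL_2-\bH+\cL_4)\Phi\big],\\
i\partial_tR^{\rm o}&=\chi\big[(\cL_2+\cL_4)R^{\rm o}+\cL_3(R^{\rm e}+\Phi)+(\cL_2-\bH+\cL_4)\Xi-\sqrt N(a^*(e)+a(e))\Phi\big].
\end{align*}
By Lemma \ref{lem:energy} and symmetry, the first term in each line does not change the norm. For the other terms, \eqref{P} and \eqref{moll} give
\[\|\chi(\cL_2-\bH)Z\|\ls N^{-1}B\|(\N+1)^2Z\|,\]
while \eqref{L3} and \eqref{sizes} give $\int_0^T\|\chi\cL_3\|\,dt\prec\delta$. By \eqref{initial}, $\|R_0^{\rm e}\|\ls\delta^2$ and $\|R_0^{\rm o}\|\ls\delta^3$.

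Let $r_{\rm e}=\sup_t\|R_t^{\rm e}\|$ and $r_{\rm o}=\sup_t\|R_t^{\rm o}\|$. Lemmas \ref{lem:bog} and \ref{lem:xi} now yield
\[r_{\rm e}\ls N^{c\eps}(\delta^2+\delta r_{\rm o}),\qquad r_{\rm o}\ls N^{-1/2}+N^{c\eps}(\delta^3+\delta r_{\rm e}).\]
Substitute the first inequality into the second and absorb $N^{2c\eps}\delta^2r_{\rm o}$. This gives $r_{\rm o}\ls N^{-1/2}+N^{2c\eps}\delta^3$, and then $r_{\rm e}\prec\delta^2$. The lemma follows from \eqref{exponent}.
\end{proof}

\section{Properties of the Hartree Dynamics}\label{sec:dyn}

\begin{proof}[Proof of Lemma \ref{lem:disp}]
In this proof $p=(p',p_3)$ is a momentum and $D=-i\nabla$. Let $\omega$ be a smooth real function such that $\omega(p)-S(p)$ is convex. We claim that
\begin{equation}\label{free}
\|e^{-it\omega(D)}f\|_{L^2Y}\ls\|f\|_{H^\rho}
\end{equation}
uniformly in $\omega$, also when $f$ takes values in a Hilbert space. By dyadic decomposition and symmetry, it suffices to prove the bound $\mu^{1/2}(\log\mu)^{3/2}\|f\|_2$ when $\mu\ge2$ and $\hat f$ is supported in the convex set
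\[\Sigma=\{|p|\le\mu,\ p_3\ge\max(|p_1|,|p_2|)\}.\]
On $\Sigma$, the Hessian of $\omega$ in $p'$ is at least $(1+p_3^2)/S(p)^3\ge1/(6\mu)$.

Fix $p_3$, $x'\in\bR^2$ and $0<t\le T$. Use polar coordinates centered at the point where the phase $t\omega(p)-x'\cdot p'$ attains its minimum on the slice of $\Sigma$. Along each ray in the slice, the derivative of the phase is increasing and is at least $tr/(6\mu)$ at radius $r$. Let $I(r)$ be the one-dimensional oscillatory integral over the part of the ray beyond $r$. Van der Corput's first derivative test gives $|I(r)|\ls\min\{\mu,\mu/(tr)\}$. The integral along the ray with respect to $r\,dr$ equals $\int I(r)\,dr$. Hence
\[\Big|\int e^{ix'\cdot p'-it\omega(p)}\mathbf 1_\Sigma(p)\,dp'\Big|\ls\int_0^{2\mu}\min\Big\{\mu,\frac\mu{tr}\Big\}dr\ls\frac{\mu\log\mu}t.\]

Let $\chi_{z,\ell}$ be the indicator function of the cylinder $|x'-z'|\le\ell$. Plancherel's theorem in $x_3$ gives, for $|t|\le T$,
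\[\|\chi_{z,\ell}\,e^{-it\omega(D)}\mathbf 1_\Sigma(D)\chi_{\tilde z,\ell}\|\ls\min\{1,\ \ell^2\mu\log\mu/|t|\}.\]
For $\mu^{-2}\le\ell\le1$, the integral of the right side over $|t|\le T$ is $O(\ell^2\mu\log^2\mu)$. Apply the $TT^*$ argument and Schur's test with an arbitrary measurable center $z(t)$. We obtain
\[\int_0^T\sup_z\|\chi_{z,\ell}\,e^{-it\omega(D)}f\|_2^2\,dt\ls\ell^2\mu\log^2\mu\,\|f\|_2^2.\]
Multiplying by $\ell^{-2}$ and summing over dyadic $\ell$ controls the region $\mu^{-2}\le|x-z|\le1$ in the $Y$ norm. The region $|x-z|\ge1$ is trivial. The remaining region contributes at most $C\mu^{-2}\|e^{-it\omega(D)}f\|_\infty^2\ls\mu\|f\|_2^2$ to the squared norm. This proves \eqref{free}.

With $\omega=S$, we get the bounds on $f$ and $\zeta^\sharp$ for free waves, since $e^{-itS_y}$ does not change $\zeta^\sharp$. For the last bound, use the variables $(x-y,y)$ and take the Fourier transform in the second one. At total momentum $P$, the operator $S_x+S_y$ has the symbol $\omega(p)=S(p)+S(P-p)$, where $p$ is the momentum of $x$. Apply \eqref{free} with $z=0$ and integrate over $P$. Duhamel's formula and Minkowski's inequality extend all three bounds from free waves to $X^\rho$.
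\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
For $b>1/4$, $r>0$ and an interval $I\subset[0,T]$ we have
\begin{equation}\label{tame}
\|\cT_v(f_1,f_2,f_3)\|_{L^1(I;H^r)}\le C_r|I|^{1/2}\sum_{(i,j,l)}\|f_i\|_{X^b}\|f_j\|_{X^b}\|f_l\|_{X^r},
\end{equation}
where the norms are taken on $I$ and the sum runs over permutations. To see this, collect the Littlewood--Paley pieces in which $f_l$ has the largest frequency $\mu$. Their sum $F_\mu$ has frequencies $O(\mu)$. By \eqref{tri} and \eqref{Bbound},
\[\|F_\mu\|_{L^2L^2}\ls\|f_i\|_{X^b}\|f_j\|_{X^b}\|P_\mu f_l\|_{X^0}.\]
Since $r>0$, we have $\|\sum F_\mu\|_{H^r}^2\ls\sum\mu^{2r}\|F_\mu\|_2^2$. Minkowski's inequality gives $\sum\mu^{2r}\|P_\mu f_l\|_{X^0}^2\ls\|f_l\|_{X^r}^2$, and \eqref{tame} follows.

A contraction argument now gives local existence and uniqueness in $X^r$ for $r>1/4$, with a lifetime depending only on the $H^r$ norm of the datum. The $L^2$ norm is conserved, because $v*|u|^2$ is real and lies in $L^2L^\infty$. It also follows that $\|\ph\|_{X^s}$ is bounded in terms of $\lambda,s,T,\kappa$.

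Next, $|V_\alpha-V_0|\ls\alpha^\beta|x|^{-1-\beta}$. This implies, for every permutation,
\begin{equation}\label{cutoff}
\|\cT_{V_\alpha-V_0}(f_1,f_2,f_3)\|_2\ls\alpha^\beta\|f_i\|_Y\|f_j\|_Y^\beta\|f_j\|_2^{1-\beta}\|f_l\|_2.
\end{equation}
Indeed, test against $f_4$, and match $\{f_1,f_2\}$ with $\{f_3,f_4\}$ so that $f_i$ and $f_j$ lie in different pairs. Give the weight $|x-y|^{-1}$ to the pair containing $f_i$ and $|x-y|^{-\beta}$ to the other pair. Then use the Schwarz and H\"older inequalities.

Apply \eqref{cutoff} to dyadic pieces of $\ph$ with frequencies $\mu_i\le\mu_j\le\mu_l$. We have $\mu_i^\rho\mu_j^{\beta\rho}\le(\mu_1\mu_2\mu_3)^{(1+\beta)\rho/3}$, and $(1+\beta)\rho/3<s$ because $\beta<6s-1$. So the sum converges by Lemma \ref{lem:disp}. The factor $1-\tau$ is handled by \eqref{tri}, and we obtain
\begin{equation}\label{cutoff2}
\|\cT_{v-V_0}(\ph,\ph,\ph)\|_{L^1L^2}\ls(\tau+\alpha)^\beta.
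\end{equation}

Fix $1/4<b<s$. Suppose that $u$ exists on $[0,T']$ and that $\|u-\ph\|_{X^b}\le1$ there. Divide $[0,T']$ into a bounded number of short intervals. On each of them the cubic term can be absorbed by \eqref{tame}, which gives the asserted $X^r$ bounds on $[0,T']$. In the same way, \eqref{tri}, \eqref{Bbound} and \eqref{cutoff2} give the asserted bound on $\|u-\ph\|_{X^0}$. Interpolation between $X^0$ and $X^s$, with the smallness assumption, improves the hypothesis to $\|u-\ph\|_{X^b}\le1/2$. By continuity and local existence we can take $T'=T$. The bound on $u-u'$ follows from the same difference estimate.
\end{proof}

\section{Properties of the Bogoliubov State}\label{sec:bog}

\begin{proof}[Proof of Lemma \ref{lem:bog}]
\emph{Step 1: construction.} Let $\zeta_t$ be the symmetric Hilbert--Schmidt kernel that solves, in Duhamel form,
\begin{equation}\label{riccati}
i\partial_t\zeta=h'\zeta+\zeta h'^{\,\rm T}+K_2'+\zeta K_2'^*\zeta,\qquad\zeta_0=0.
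\end{equation}
It exists locally by Picard iteration. The operator $E=1-\zeta\zeta^*$ satisfies
\[i\partial_tE=(h'+\zeta K_2'^*)E-E(h'+\zeta K_2'^*)^*.\]
Thus $E_t=\mathcal V_t\mathcal V_t^*$, where $\mathcal V_t$ is the propagator of $h'+\zeta K_2'^*$. It follows first that $\|\zeta\|_{\rm op}\le1$, and then that $E_t\ge\exp(-2\int_0^t\|K_2'\|_2)$ and $\|\zeta_t\|_2\le2\int_0^t\|K_2'\|_2$. So $\zeta$ exists on $[0,T]$, $\|\zeta\|_{X^0}\ls1$, and $\|\zeta\|_{\rm op}$ is uniformly bounded away from $1$. The vector $\zeta\bar u$ solves a homogeneous linear equation with zero datum, so it vanishes.

Define
\[\Phi_t=c_t\exp\Big(\frac12\iint\zeta_t(x,y)a_x^*a_y^*\,dxdy\Big)\Omega,\qquad c_t=\exp\Big(-\frac i2\int_0^t\la K_2',\zeta\ra\Big).\]
This vector is even and lies in $\F_t$, and $|c_t|$ is bounded above and away from zero. With $\zeta_x=\zeta(x,\cdot)$,
\begin{equation}\label{gauss}
a_x\Phi=a^*(\zeta_x)\Phi,\qquad a_xa_y\Phi=\big(\zeta(x,y)+a^*(\zeta_x)a^*(\zeta_y)\big)\Phi.
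\end{equation}
Inserting this in $\cP'^*\Phi$ and using \eqref{riccati} shows that $i\partial_t\Phi=\bH\Phi$ in each sector. Diagonalizing $\zeta$ gives, for small $\tau\ge0$,
\[\|e^{\tau\N}\Phi\|^2=|c_t|^2\det(1-e^{4\tau}\zeta\zeta^*)^{-1/2}.\]
This is bounded for some fixed $\tau>0$, which proves the moment bounds. It equals $1$ for $\tau=0$, since $\partial_t\log\det E=2\im\la K_2',\zeta\ra=2\partial_t\log|c_t|^2$. By \eqref{gauss},
\begin{equation}\label{pointwise}
\|(\N+1)^ja_x\Phi\|\le C_j\zeta^\sharp(x),\qquad\|(\N+1)^ja_xa_y\Phi\|\le C_j\big(|\zeta(x,y)|+\zeta^\sharp(x)\zeta^\sharp(y)\big).
\end{equation}

\emph{Step 2: regularity of $\zeta$.} Let $D_zf(x)=f(x+z)-f(x)$, acting on the first variable of a kernel, and put
\[d_z=\|D_zm\|_\infty+\|D_zK_1'\|_2+\|D_zK_2'\|_2.\]
Applying $D_z$ to \eqref{riccati} gives $\|(i\partial_t-S_x-S_y)D_z\zeta\|_2\ls B\|D_z\zeta\|_2+d_z$. By Gronwall's lemma,
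\begin{equation}\label{Dz}
\|D_z\zeta\|_{X^0}\ls\|d_z\|_{L^1_t}.
\end{equation}

Omit the projections $q$ for the moment. Consider the contribution to $d_z$ of two pieces $P_\mu u$ and $P_\nu u$ with $\mu\le\nu$, in either order. Its $L^2_t$ norm is at most
\[C\min(1,\nu|z|)^{1/2}\,\mu^\rho\,\|P_\mu u\|_{X^0}\|P_\nu u\|_{X^0}.\]
For $\nu|z|\ge1$ this follows from \eqref{bil} and Lemma \ref{lem:disp}. For $\nu|z|<1$ we use the Leibniz rule for $D_z$, writing $D_zm=v*D_z|u|^2$. A difference falling on either piece gains a factor $\nu|z|$ in $X^0$. For a difference falling on $v'$, we use
\[\|D_zv'\|_2\ls\Big\|\frac{|z|}{|x||x+z|}\Big\|_2\ls|z|^{1/2},\qquad\|P_\mu u\|_\infty\ls\mu^{1/2}\|P_\mu u\|_Y.\]
The second inequality follows by writing $P_\mu u$ as its convolution with a Schwartz function at scale $\mu^{-1}$ and applying the Schwarz inequality.

Restoring $q$ adds at most $CB\|D_zu\|_2$ to $d_z$. Since $\sum_{\mu\le\nu}\mu^\rho\|P_\mu u\|_{X^0}\ls\nu^{\rho-s}$, summation gives
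\[\|d_z\|_{L^1_t}\ls|z|^r\|u\|_{X^{r+\rho-s+\eps}}\qquad(0<r\le1/2).\]
We use this with $r=\sigma:=2s-\frac12-2\eps>0$ and with $r=1/2$, together with \eqref{ureg}. We also have the crude bound $d_z\ls N^c|z|$, because $v'$, $\nabla v'$ and $\|u\|_{H^2}$ are bounded by fixed powers of $N$. For $\nu>1$, the operator $P_\nu$ is an average of the $D_z$ against a Schwartz function at scale $\nu^{-1}$. Therefore \eqref{Dz} implies
\begin{equation}\label{zetareg}
\|P_\nu\zeta\|_{X^0}\ls\min\big\{\nu^{-\sigma},\ N^{1+4\eps}\delta^2\nu^{-1/2},\ N^c\nu^{-1}\big\},
\end{equation}
the case $\nu=1$ being known from Step 1. Using the second bound for $\nu\le N^{4c}$ and the third for larger $\nu$, we find
\begin{equation}\label{zetarho}
\|\zeta\|_{X^\rho}\prec N\delta^2.
\end{equation}

\emph{Step 3: the quartic term.} By \eqref{L4} and \eqref{pointwise},
\[N\|\cL_4\Phi\|\ls B+\big\||x-y|^{-1}\zeta\big\|_2+\|\zeta^\sharp\|_Y.\]
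The identity
\[a_xa_y\Xi=\sqrt N\big[(a^*(\xi)-a(\xi))a_xa_y+\xi(x)a_y+\xi(y)a_x\big]\Phi\]
shows that $N\|\cL_4\Xi\|$ obeys the same bound multiplied by $\sqrt N\|\xi\|_2\ls\delta$. Lemma \ref{lem:disp} and \eqref{zetarho} give the two claims on $\cL_4$.

\emph{Step 4: the cubic term.} For $\cC\Phi$ we use \eqref{C}. For $\cC^*\Phi$ we use $\|\int a_x^*Z_x\,dx\|^2\le\int\|(\N+1)^{1/2}Z_x\|^2dx$ with $Z_x=\int w(x,y)\bar u(y)a_ya_x\Phi\,dy$. By \eqref{pointwise},
\[\|\cC\Phi\|+\|\cC^*\Phi\|\ls B+\Big\|\frac{\zeta^\sharp(x)u(y)}{|x-y|}\Big\|_2+\Big\|\int\frac{|u(y)\zeta(x,y)|}{|x-y|}dy\Big\|_{L^2_x}.\]
The contribution of $P_\mu u$ and $P_\nu\zeta$ to the last two terms is bounded by each of
\[2\|P_\mu u\|_Y\|P_\nu\zeta\|_2\qquad\text{and}\qquad\|P_\mu u\|_2\Big(\|(P_\nu\zeta)^\sharp\|_Y+\big\||x-y|^{-1}P_\nu\zeta\big\|_2\Big).\]
By Lemma \ref{lem:disp}, \eqref{zetareg} and \eqref{ureg}, their total $L^1_t$ norm is at most a constant times
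\[\sum_{\mu,\nu}\min(\mu,\nu)^\rho\nu^{-\sigma}\|P_\mu u\|_{X^0}\ls\|u\|_{X^{\rho-\sigma+\eps}}\ls1+N^{2-6s+8\eps}.\]
Since $N^{2-6s}=N^{1/2}\delta^3$, the proof is complete.
\end{proof}

\section{Optimality of the Rate}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Choose an admissible $\beta>1/2$. Then \eqref{offdiag} gives $\|q\gamma u\|_2=o(N^{-1/2})$, so $\|\gamma\|_{\rm HS}=\la u,\gamma u\ra+o(N^{-1})$. Also $E_N^{\alpha_N}(\ph,t)\ge1-\la\ph_t,\gamma\ph_t\ra\ge1-\|\gamma\|_{\rm HS}$. Lemma \ref{lem:approx}, applied in the two-particle sector, gives uniformly in $t$
\[NE_N^{\alpha_N}(\ph,t)\ge\la\Psi,\N\Psi\ra-o(1)\ge|c_t|^2\|\zeta_t\|_2^2-o(1).\]

Suppose that $\sup_t\|\zeta_t\|_2\to0$ along a subsequence. We have $u\to\ph$ in $X^b$ for $1/4<b<s$. By \eqref{bil} and dominated convergence, $K_2'$ tends in $L^1L^2$ to the kernel $K^\infty$ defined like $K_2$ from $V_0$ and $\ph_t$. The Duhamel form of \eqref{riccati} then gives $\int_0^te^{i\tau(S_x+S_y)}K^\infty_\tau d\tau=0$ for all $t$. So $K_t^\infty=0$ for almost every $t$, and for such $t$ the kernel $\ph_t(x)\ph_t(y)/|x-y|$ has rank at most two. But the Coulomb kernel is strictly positive definite, so this rank is infinite, a contradiction.
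\end{proof}

For the other two parts we perturb a smooth solution. Let $\phi$ be normalized, with compactly supported Fourier transform, and suppose that its Hartree evolution $\phi_t$ exists on $[0,T]$. By Proposition \ref{prop:stab} it stays in every Sobolev space. Fix $1/4<b<r\le1/3$ and a normalized $\chi_0\in C_c^\infty(\{|p'|<1,\ 1<p_3<2\})$. For large $\nu$, put
\[\theta=\nu^{-r},\qquad\hat g(p)=\nu^{-1}\chi_0(p'/\sqrt\nu,\,p_3/\nu),\qquad\phi^\vartheta=\cos\vartheta\,\phi+\sin\vartheta\,g\quad(0\le\vartheta\le3\theta).\]
Then $g\perp\phi$, and the $\phi^\vartheta$ are normalized and bounded in $H^r$.

Let $v=(1-\tau)V_\alpha$ with $\tau+\alpha$ small. Let $u_t^\vartheta$ solve the $v$-equation with datum $\phi^\vartheta$, and write $u=u^0$. Let $g^v_t$ solve the linearized equation
\[i\partial_tg^v=\mathbb Lg^v,\qquad g^v_0=g,\qquad\mathbb Lf=Sf+(v*|u|^2)f+2\big(v*\re(\bar uf)\big)u.\]
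Finally, define $f^v=g^v_T-\la u_T,g^v_T\ra u_T$ and
\[G_v(\vartheta)=\im\big(\la f^v,u_T^\vartheta\ra\la u_T^\vartheta,u_T\ra\big),\qquad I_v[f]=\int_0^T\!\!\iint v(x-y)|f_t(x)|^2|f_t(y)|^2\,dxdy\,dt.\]

\begin{lem}\label{lem:cubic}
Uniformly in $\nu$, $v$ and $\vartheta$, we have $\|g^v\|_{X^0}\ls1$, $\|g^v\|_{X^b}\ls\nu^b$, and
\begin{equation}\label{cubic}
G_v(\vartheta)=-\vartheta^3I_v[g^v]+O(\theta^5\nu^{4b}).
\end{equation}
Moreover, for $\nu^{-1}\le\ell\le\nu^{-1/2}$,
\begin{equation}\label{conc}
\int_0^T\!\!\iint_{|x-y|\le\ell}|g^v_t(x)|^2|g^v_t(y)|^2\,dxdy\,dt\gtrsim\nu\ell^2.
\end{equation}
\end{lem}

\begin{proof}
The bounds on $g^v$ follow from \eqref{tri} and \eqref{tame}. Let $\eta=u^\vartheta-u$. Proposition \ref{prop:stab}, applied in $H^r$, gives $\|\eta\|_{X^0}\ls\theta$ and $\|\eta\|_{X^r}\ls1$. Hence $\|\eta\|_{X^b}\ls\theta\nu^b$. Since $\|u\|_Y\ls1$, \eqref{tri} shows that in $L^1L^2$
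\[i\partial_t\eta=\mathbb L\eta+\cT_v(\eta,\eta,\eta)+O(\theta^2).\]
As $r\le1/3$, both $\theta^3\nu^{2b}$ and $\theta^5\nu^{4b}$ exceed $\theta^2$. By \eqref{tri}, \eqref{Bbound} and Gronwall's lemma, $\|\eta-\vartheta g^v\|_{X^0}\ls\theta^3\nu^{2b}$. Using these two estimates once more,
\[i\partial_t\eta=\mathbb L\eta+\vartheta^3\cT_v(g^v,g^v,g^v)+O(\theta^5\nu^{4b}).\]
The operator $\mathbb L$ is symmetric for $\re\la\cdot,\cdot\ra$, so its flow preserves $\im\la\cdot,\cdot\ra$. Therefore
\[\im\la g^v_T,\eta_T\ra=-\vartheta^3I_v[g^v]+O(\theta^5\nu^{4b}).\]
The function $iu$ also solves the linearized equation, so $\re\la u_T,g^v_T\ra=0$. Conservation of mass gives $\re\la u_T,\eta_T\ra=-\|\eta_T\|_2^2/2$. It follows that $G_v(\vartheta)=\im\la g^v_T,\eta_T\ra+O(\theta^2)$, which proves \eqref{cubic}.

From $e^{itS}xe^{-itS}=x+t\nabla S(-i\nabla)$ we get
\[\|x'e^{-itS}g\|_2\ls\nu^{-1/2},\qquad\|(x_3-t)e^{-itS}g\|_2\ls\nu^{-1}.\]
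Also $\|g^v_t-e^{-itS}g\|_2\ls t$. On a fixed time interval, $g^v_t$ thus has mass at least $1/2$ in a cylinder of radius $C\nu^{-1/2}$ and height $C\nu^{-1}$. Partition this cylinder into $O(\nu^{-1}\ell^{-2})$ sets of diameter at most $\ell$. The Schwarz inequality then gives \eqref{conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
By Proposition \ref{prop:stab}, $\mathcal O$ is open in the complete metric space $\{\ph\in H^s:\|\ph\|_2=1\}$, and $E_N^{\alpha_N}(\cdot,T)$ is continuous on it. By Baire's theorem, it suffices to show that each closed set
\[\mathcal O_{j,\beta}=\{\ph\in\mathcal O:E_N^{\alpha_N}(\ph,T)\le jN^{-\beta}\text{ for all }N\},\qquad j\in\mathbb N,\quad\beta\in\mathbb Q,\quad\beta>6s-1,\]
has empty interior. Suppose otherwise, and choose $\phi$ as above in the interior. Take $s<r<1/3$ with $6r-1<\beta$, and take $b$ with $4b-2r<1/2$. Let $\nu=(LN)^2$, where $L\ge1$ will be fixed below. For large $N$ we have $3\theta\le N^{-1/2}$. All $\phi^\vartheta$ then lie in $\mathcal O_{j,\beta}$, because $\|\phi^\vartheta-\phi\|_{H^s}\ls\nu^{s-r}$.

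Write $\Delta^3G=G(3\theta)-3G(2\theta)+3G(\theta)-G(0)$. Lemma \ref{lem:cubic} with $v=V_0$ and $\ell=\nu^{-1/2}$ gives, for large $N$,
\begin{equation}\label{thirdH}
|\Delta^3G_{V_0}|\ge c_0\theta^3\nu^{1/2}=c_0LN\theta^3,
\end{equation}
with $c_0>0$ independent of $L$.

Let $f=f^{V_0}$ and $\psi_\vartheta=e^{-iTH_N^{\alpha_N}}(\phi^\vartheta)^{\otimes N}$. The many-body counterpart of $G_{V_0}$ is
\[F(\vartheta)=N^{-1}\im\la\psi_\vartheta,a^*(\phi_T)a(f)\psi_\vartheta\ra,\qquad|F(\vartheta)-G_{V_0}(\vartheta)|\ls E_N^{\alpha_N}(\phi^\vartheta,T).\]
Now let $u_t$ and $U_t$ be the reference solution and excitation map of Sections \ref{sec:reg} and \ref{sec:fock} for the datum $\phi$. Then $u_0=\phi$ for large $N$, and $\|u_T-\phi_T\|_2\ls N^{-1}$. Since $f\perp\phi_T$, every $N$-particle vector $\psi$ satisfies
\[\|a^*(\phi_T)a(f)\psi\|\le\sqrt N\|a(f)\psi\|\ls\sqrt N\,\|(\N+1)^{1/2}U_T\psi\|.\]
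As in \eqref{initial}, all moments of $\N$ are bounded in $U_0(\phi^\vartheta)^{\otimes N}$. On this vector $\partial_\vartheta$ acts as the operator $a^*(g)\sqrt{N-\N}-\sqrt{N-\N}\,a(g)$, which does not depend on $\vartheta$. Lemma \ref{lem:mom} therefore gives
\[\|(\N+1)^{1/2}U_T\partial_\vartheta^l\psi_\vartheta\|\ls N^{l/2}\qquad(0\le l\le3).\]
Hence $|F'''|\le C_0N$ and $|\Delta^3F|\le C_0N\theta^3$, with $C_0$ independent of $L$.

Fix $L$ with $c_0L\ge C_0+1$. By \eqref{thirdH}, for every large $N$,
\[\max_{l=0,1,2,3}E_N^{\alpha_N}(\phi^{l\theta},T)\gtrsim N\theta^3=L^{-6r}N^{1-6r}.\]
Since $6r-1<\beta$, this contradicts $\phi^{l\theta}\in\mathcal O_{j,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(iii)]
Fix any $\phi$ and $T>0$ as above. Choose
\[r=\tfrac13,\qquad b=\tfrac4{15},\qquad\alpha=\nu^{-3/5},\qquad N=\lceil\alpha^{-2}\rceil,\qquad v=(1-N^{-1})V_\alpha.\]
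Then $\theta^3=\nu^{-1}$ and $\theta^5\nu^{4b}=\alpha$. The solutions of \eqref{Hartree} with data $\phi^\theta$ are uniformly bounded in $H^{1/3}$.

The solutions with datum $\phi$ for the potentials $v$ and $V_0$ are bounded in $Y$, and they differ by $O(\alpha)$ in $L^2$. By \eqref{tri} and \eqref{cutoff} with $\beta=1$, the two linearized generators differ by $O(\alpha)$ in operator norm. Thus
\begin{equation}\label{lincomp}
\sup_t\|g_t^v-g_t^{V_0}\|_2+\|f^v-f^{V_0}\|_2\ls\alpha,\qquad|I_v[g^v]-I_v[g^{V_0}]|\ls\alpha\nu^{2b}\le\alpha\nu.
\end{equation}

Suppose that \eqref{main} held for $s=1/3$ and $\beta=1$. Combine it with Proposition \ref{prop:main} for $\beta=1/2$. The projections onto the $v$- and $V_0$-evolutions of $\phi^\theta$ would then differ by $O(\alpha)$. With \eqref{lincomp} we would get $|G_v(\theta)-G_{V_0}(\theta)|\ls\alpha$, and then, by \eqref{cubic},
\[|I_{v-V_0}[g^{V_0}]|\ls\alpha\nu.\]
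On the other hand,
\[\frac{(v-V_0)(x)}\lambda\ge\frac\alpha{|x|(|x|+\alpha)}\gtrsim\alpha\sum_{\substack{\ell\text{ dyadic}\\ \alpha\le\ell\le\nu^{-1/2}}}\ell^{-2}\,\mathbf 1(|x|\le\ell).\]
By \eqref{conc}, $|I_{v-V_0}[g^{V_0}]|\gtrsim\alpha\nu\log\nu$. This is a contradiction for large $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPPS} L. Bo{\ss}mann, S. Petrat, P. Pickl, A. Soffer, \emph{Beyond Bogoliubov dynamics}, arXiv:1912.11004.

\bibitem{BDFGL} S. Breteaux, C. Dietze, J. Faupin, V. Grasselli, J. Lee, \emph{Propagation estimates for the many-body boson star equation}, arXiv:2610.36388.

\bibitem{CLL} L. Chen, J. O. Lee, J. Lee, \emph{Rate of convergence towards Hartree dynamics with singular interaction potential}, arXiv:1708.07278.

\bibitem{CLS} L. Chen, J. O. Lee, B. Schlein, \emph{Rate of convergence towards Hartree dynamics}, arXiv:1103.0948.

\bibitem{ES} A. Elgart, B. Schlein, \emph{Mean field dynamics of boson stars}, Comm. Pure Appl. Math. 60 (2007), 500--545.

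\bibitem{FKS} J. Fr\"ohlich, A. Knowles, S. Schwarz, \emph{On the mean-field limit of bosons with Coulomb two-body interaction}, arXiv:0805.4299.

\bibitem{FL} J. Fr\"ohlich, E. Lenzmann, \emph{Blow-up for nonlinear wave equations describing boson stars}, arXiv:math-ph/0511003.

\bibitem{GMM} M. Grillakis, M. Machedon, D. Margetis, \emph{Second-order corrections to mean field evolution of weakly interacting bosons I}, Comm. Math. Phys. 294 (2010), 273--301.

\bibitem{HL} S. Herr, E. Lenzmann, \emph{The Boson star equation with initial data of low regularity}, Nonlinear Anal. 97 (2014), 125--137.

\bibitem{Ho} M. Hott, \emph{Convergence rate towards the fractional Hartree-equation with singular potentials in higher Sobolev norms}, arXiv:1805.01807.

\bibitem{KT} S. Klainerman, D. Tataru, \emph{On the optimal local regularity for Yang--Mills equations in $\bR^{4+1}$}, J. Amer. Math. Soc. 12 (1999), 93--116.

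\bibitem{KP} A. Knowles, P. Pickl, \emph{Mean-field dynamics: singular potentials and rate of convergence}, Comm. Math. Phys. 298 (2010), 101--138.

\bibitem{Lee} J. O. Lee, \emph{Rate of convergence towards semi-relativistic Hartree dynamics}, Ann. Henri Poincar\'e 14 (2013), 313--346.

\bibitem{L} E. Lenzmann, \emph{Well-posedness for semi-relativistic Hartree equations of critical type}, Math. Phys. Anal. Geom. 10 (2007), 43--64.

\bibitem{LNS} M. Lewin, P. T. Nam, B. Schlein, \emph{Fluctuations around Hartree states in the mean-field regime}, Amer. J. Math. 137 (2015), 1613--1650.

\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. 68 (2015), 413--471.

\bibitem{LY} E. H. Lieb, H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987), 147--174.

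\bibitem{MS} A. Michelangeli, B. Schlein, \emph{Dynamical collapse of boson stars}, Comm. Math. Phys. 311 (2012), 645--687.

\bibitem{RS} I. Rodnianski, B. Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys. 291 (2009), 31--61.

\bibitem{Ro} M. Rosenzweig, \emph{The mean-field limit of the Lieb--Liniger model}, arXiv:1912.07585.

\end{thebibliography}

\end{document}
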